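# Non-splitting and Prime Polar Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the top Betti number $b_n$ of the Milnor fiber of an analytic germ $f$ on $\mathbb C^{n+1}$ whose critical locus has any positive dimension. If the relative polar curve is non-empty, then $b_n\leqslant \tau-\max\{\gamma+1,\,q-1\}$. Here $\tau$ and $\gamma$ are the intersection numbers of the polar curve with $V(f)$ and with the slicing hyperplane, and $q$ is the least prime factor of the numerator of the smallest polar quotient. Equality occurs for every value of $\tau$. For an irreducible polar curve with $\tau=p$ prime, we deduce that $b_n\leqslant 1$ unless $f$ is an $A_{p-1}$ singularity, and we compute the monodromy.

## §0. Introduction

In [M2], Massey applies Lê's carrousel to a germ $f$ on $\mathbb C^{n+1}$ whose relative polar curve $\Gamma=\Gamma^1_{f,z_0}$ is irreducible and meets $V(f)$ with prime multiplicity $p$. His Theorem 2.3 says that the top Betti number $b_n$ of the Milnor fiber is $0$, $1$ or $p-1$, and describes the monodromy up to a sign. His Corollary 2.6 excludes the value $p-1$ under a hypothesis on the complex link of the critical locus $\Sigma f$.

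For an arbitrary polar curve, put $\tau=(\Gamma\cdot V(f))_{\mathbf 0}$ and $\gamma=(\Gamma\cdot V(z_0))_{\mathbf 0}$. The standard bound is $b_n\leqslant\tau-\gamma$. Lê and Massey [LM] proved that it is strict when $\dim_{\mathbf 0}\Sigma f=1$ and $\Gamma\neq\emptyset$; see also Tibăr [T2]. For larger critical loci, their theorem concerns the lowest Betti number instead. The improved upper bound on $b_n$ in [M4] allows any critical locus, but gains nothing when the internal monodromy of the vanishing cycles is trivial.

We restrict neither the shape of the polar curve nor the dimension of the critical locus. Theorem 2.3 below states that, if the critical point is non-isolated and $\Gamma\neq\emptyset$, then
$$b_n\ \leqslant\ \tau-\max\{\gamma+1,\ q-1\},$$
where $q$ is the least prime factor of the numerator of the smallest polar quotient. This is attained for every $\tau\geqslant2$. The inequality $b_n<\tau-\gamma$ holds over every field, and it extends the theorem of Lê and Massey to all degrees (Corollary 2.4).

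In the prime case we obtain the exact list of possibilities, with the sign of the monodromy (Theorem 3.2). In particular, Massey's case $b_n=p-1>1$ occurs only for the $A_{p-1}$ singularity. Example 4.3 shows that the term $q-1$ cannot be kept in positive characteristic. It also answers a question in [M5] about torsion.

As in [LM], the source of the strict inequality is the connectedness of the Dynkin diagram of an isolated singularity. When $\dim_{\mathbf 0}\Sigma f\geqslant2$, the hyperplane slice has no such diagram. We supply one by adding high powers of the coordinates, a device due to Iomdine [I] and Lê [Lê3]. The main work is to show that the polar vanishing cycles and their monodromy survive this change.

## §1. Around the Cerf Diagram

Throughout, $n\geqslant1$, and $f:(\mathbb C^{n+1},\mathbf 0)\to(\mathbb C,0)$ is a non-zero analytic germ with $\mathbf 0\in\Sigma f$. We put $s:=\dim_{\mathbf 0}\Sigma f$. Points are written $\mathbf x=(u,z)$, where $u=z_0$ and $z=(z_1,\dots,z_n)$. We set $f_t(z):=f(t,z)$ and $d_zf:=(\partial f/\partial z_1,\dots,\partial f/\partial z_n)$.

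As in [M2], **we always assume that $u$ is prepolar**. That is, $V(f)$ has an analytic stratification satisfying Thom's $a_f$ condition whose strata are transverse to $V(u)$ in a punctured neighborhood of $\mathbf 0$. Generic linear forms are prepolar. If $f_0$ has an isolated critical point, then $u$ is prepolar. Adding the square of a new variable to $f$ preserves prepolarity and the polar curve. For these facts and those in the next paragraph, see [M1] and [M2].

The polar curve $\Gamma$ is the cycle formed by the components of the scheme $V(d_zf)$ not contained in $\Sigma f$. It is empty or is a curve which meets $V(f)$ and $V(u)$ only at $\mathbf 0$. With $\tau$ and $\gamma$ as in the introduction, the $0$-th Lê number is $\lambda^0=\tau-\gamma$. The *polar quotient* of a component $D$ of $\Gamma$ is
$$(D\cdot V(f))_{\mathbf 0}\,/\,(D\cdot V(u))_{\mathbf 0}.$$
It is always greater than $1$.

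The *Cerf diagram* $C$ is the image of $\Gamma$ under $(u,f)$. Put $C_t:=\{v:(t,v)\in C\}$. For small $t\neq0$, this is the set of non-zero critical values of $f_t$, and it lies in $\{0<|v|<|t|/2\}$. The Milnor numbers of the critical points over $C_t$ add up to $\gamma$.

We write $F_f$ for the Milnor fiber. For a field $\mathfrak K$, we set $b_k(f;\mathfrak K):=\dim\widetilde H_k(F_f;\mathfrak K)$. Disks $\mathbb D_r\subset\mathbb C$ and balls $B_r\subset\mathbb C^n$ are closed and centered at the origin.

### Transversality to Spheres

The vectors $d_zf$ and $\bar z$ are linearly independent over $\mathbb C$ at $(t,z)$ exactly when $(f_t,|z|^2):\mathbb C^n\to\mathbb C\times\mathbb R$ is a submersion at $z$. We need a quantitative form of the usual transversality statement.

**Lemma 1.1.** *For every sufficiently small $\epsilon>0$, there is an integer $e\geqslant 1$ such that $d_zf$ and $\bar z$ are linearly independent at all points of $\mathbb D_\epsilon\times B_\epsilon$ where*
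$$f\neq0\qquad\text{and}\qquad |z|^{2e}\geqslant|u|^2+|f|^2.$$

*Proof.* Let $W$ be the semianalytic subset of $\mathbb D_\epsilon\times B_\epsilon$ where $f\ne0$ and the two vectors are dependent.

Let $\mathbf x\neq\mathbf 0$ be a point of $V(u,f)$ near $\mathbf 0$, lying in the stratum $S$. Then $S$ is transverse to $V(u)$, and $S\cap V(u)$ is transverse to small spheres. Hence $(u,|z|^2)$ is a submersion on $S$ at $\mathbf x$. By the $a_f$ condition, $(f,u,|z|^2)$ is a submersion at all points near $\mathbf x$ with $f\neq0$. Thus $\overline W\cap V(u,f)\subseteq\{\mathbf 0\}$.

The Łojasiewicz inequality [BM, Theorem 6.4] now gives $|u|^2+|f|^2\geqslant c|\mathbf x|^{2e'}$ on $\overline W$, for some $c,e'>0$. If $\epsilon<1/2$ and $e$ is large, it follows that $|u|^2+|f|^2>|z|^{2e}$ on $W$. ∎

Fix $\epsilon$ and $e$, and choose $0<\eta\ll\delta\ll\epsilon$ with $\delta^2+\eta^2<\epsilon^{2e}$. For $|t|\leqslant\delta$ and $S\subseteq\mathbb D_\eta^*:=\mathbb D_\eta-\{0\}$, put
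$$X_t(S):=B_\epsilon\cap f_t^{-1}(S),\qquad F(S):=(\mathbb D_\delta\times B_\epsilon)\cap f^{-1}(S).$$
Up to homotopy, the spaces $F(v)$ form the Milnor fibration of $f$ (see [Lê1], [M1]). By Lemma 1.1 and Ehresmann's theorem, the spaces $X_t(v)$ form a fiber bundle over the connected set
$$\Omega:=(\mathbb D_\delta\times\mathbb D_\eta^*)-C.$$
Over $t=0$, this is the Milnor fibration of $f_0$. We shall also use Ehresmann's theorem for manifolds with corners.

### The Attaching Map

**Theorem 1.2.** (Lê; see [Lê1], [M1]) *Up to homotopy, $F_f$ is the union of $F_{f_0}$ and $\tau$ cells of dimension $n$. In particular, over any field $\mathfrak K$, there is an exact sequence*
$$0\to H_n(F_f)\to\mathfrak K^\tau\xrightarrow{\ \partial\ }\widetilde H_{n-1}(F_{f_0})\to\widetilde H_{n-1}(F_f)\to0 .$$

Let $\mathcal H$ be the local system on $\Omega$ with stalks $\widetilde H_{n-1}(X_t(v);\mathfrak K)$. The inclusions $\{t\}\times X_t(v)\subseteq F(v)$ induce a morphism from $\mathcal H$ to the local system with stalks $\widetilde H_{n-1}(F(v);\mathfrak K)$. Let $\mathcal V$ be its kernel. At $t=0$, the stalk of $\mathcal V$ is $\operatorname{im}\partial$, so
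$$\operatorname{rank}\mathcal V=\tau-b_n(f;\mathfrak K).\tag{1}$$
Our task is to bound this rank from below.

### Distinguished Bases

Let $g$ be a germ on $\mathbb C^n$ with an isolated critical point of Milnor number $\mu$. We use the following facts from [AGV, §§2–3]. A Morsification of $g$ and a distinguished system of paths give a basis $\nu_1,\dots,\nu_\mu$ of $\widetilde H_{n-1}(F_g;\mathbb Z)$ consisting of vanishing cycles. The Milnor monodromy is $T=T_1\cdots T_\mu$, where
$$T_i(x)=x\pm\langle x,\nu_i\rangle\nu_i.$$
By the theorem of Gabrielov and Lazzeri, the group generated by the $T_i$ acts transitively on the vanishing cycles, up to sign.

The next lemma is also in [AGV, §3.2]. We recall the proof because we need it over every field.

**Lemma 1.3.** *If $0<k<\mu$, then the span $P$ of $\nu_1,\dots,\nu_k$ in $\widetilde H_{n-1}(F_g;\mathfrak K)$ is not invariant under $T$.*

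*Proof.* Suppose that it is. Since $T_1,\dots,T_k$ preserve $P$, so does $T':=T_{k+1}\cdots T_\mu$. For $x\in P$, the vector $T'x-x$ lies both in $P$ and in the span of $\nu_{k+1},\dots,\nu_\mu$. It is therefore zero.

The coefficient of $\nu_\mu$ in $T'x-x$ is $\pm\langle x,\nu_\mu\rangle$, so $T_\mu x=x$. By descending induction, $T_ix=x$ for all $i>k$. Hence every $T_i$ preserves $P$. Transitivity gives $\nu_\mu\in P$, a contradiction. ∎

## §2. Arbitrary Polar Curves

**Definition 2.1.** Let $t\neq0$ be small. An *admissible disk* for $t$ is a smoothly embedded closed disk $\Delta\subset\mathbb D_\eta^*$, with a base point $v_0\in\partial\Delta$, such that

i) $\partial\Delta\cap C_t=\emptyset$;

ii) every point of $\Delta\cup C_t$ other than $v_0$ has modulus less than $|v_0|$.

For such a disk, let $\mu_\Delta$ be the sum of the Milnor numbers of the critical points of $f_t$ in $X_t(\Delta)$. Let $T$ be the monodromy of $\mathcal H_{(t,v_0)}$ along the circle $\{t\}\times\{|v|=|v_0|\}$. Finally, put
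$$P_\Delta:=\ker\big(\widetilde H_{n-1}(X_t(v_0);\mathfrak K)\to\widetilde H_{n-1}(X_t(\Delta);\mathfrak K)\big).$$

Since $\Delta$ is contractible and avoids $0$, the inclusion $F(v_0)\subseteq F(\Delta)$ is a homotopy equivalence. As $\{t\}\times X_t(\Delta)\subseteq F(\Delta)$, we obtain
$$P_\Delta\subseteq\mathcal V_{(t,v_0)}.\tag{2}$$
This is a homological form of the swing of Lê and Perron [LP].

The following non-splitting result is the heart of the paper.

**Proposition 2.2.** *Suppose that $s\geqslant1$. For all sufficiently small $t\neq0$, every field $\mathfrak K$, and every admissible disk $\Delta$ which meets $C_t$, we have*
$$\dim P_\Delta=\mu_\Delta\qquad\text{and}\qquad T(P_\Delta)\neq P_\Delta.$$

*Proof.* **Step 1: a set of jets to avoid.** By the Puiseux expansions of $C$, there is an integer $M\geqslant2$ such that, for small $t\ne0$, distinct points of $C_t\cup\{0\}$ are more than $3|t|^M$ apart. Put
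$$A_t:=\{v\in\mathbb C:\operatorname{dist}(v,C_t\cup\{0\})\geqslant|t|^M\}.$$
Let $Z$ be the set of $(u,z,v,\xi)\in\mathbb C\times\mathbb C^n\times\mathbb C\times\mathbb C^n$ satisfying one of the following conditions:

(a) $|z|^{2e}=|u|^2+|v|^2$, $\ |v|\geqslant|u|^M$, and $\xi$ and $\bar z$ are linearly dependent;

(b) $|z|^{2e}\leqslant|u|^2+|v|^2$, $\ v\in A_u$, and $\xi=0$.

The set $C_u$ consists of the roots of a Weierstrass polynomial, and so varies continuously with $u$. Hence $Z$ is closed and subanalytic near the origin.

Put $j_f(\mathbf x):=(u,z,f(\mathbf x),d_zf(\mathbf x))$. We claim that, for small $\mathbf x$, the condition $j_f(\mathbf x)\in Z$ forces $\mathbf x=\mathbf 0$. If $f(\mathbf x)=0$, then either of (a) and (b) gives $u=0$, and then $z=0$. If $f(\mathbf x)\neq0$, then (a) contradicts Lemma 1.1. In the same case, (b) puts $\mathbf x$ on $\Gamma-\{\mathbf 0\}$. Then $u\neq0$ and $f(\mathbf x)\in C_u$, which contradicts $f(\mathbf x)\in A_u$. This proves the claim.

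By the Łojasiewicz inequality, there is an integer $L$ such that, near $\mathbf 0$,
$$\operatorname{dist}(j_f(\mathbf x),Z)\geqslant|\mathbf x|^L.\tag{3}$$

**Step 2: an isolated singularity.** Choose an integer $K\geqslant\max\{L,\gamma\}+2$. Put
$$h(z):=c\,(z_1^K+\dots+z_n^K),\qquad g:=f_0+h.$$
For large $c$, the germ $g/c$ is a small deformation of $\sum z_i^K$, so $g$ has an isolated critical point. Fix such a $c$.

We claim that
$$\mu(g)>\gamma.\tag{4}$$
Otherwise, the Jacobian ideal $J(g)$ contains $\mathfrak m^\gamma$, where $\mathfrak m$ is the maximal ideal. The partial derivatives of $h$ then lie in $\mathfrak mJ(g)$, and Nakayama's lemma gives $J(f_0)=J(g)$. So $f_0$ has an isolated critical point with $\mu(f_0)\leqslant\gamma$. However, since $s\geqslant1$, the deformation $f_t$ has a critical point on $\Sigma f$, in addition to critical points on $\Gamma$ of total Milnor number $\gamma$. Thus $\mu(f_0)>\gamma$, a contradiction.

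Uniformly for $\theta\in[0,1]$, we have $j_{f+\theta h}(\mathbf x)-j_f(\mathbf x)=O(|\mathbf x|^{L+1})$. By (3), there is a $\rho>0$ such that
$$j_{f+\theta h}(\mathbf x)\notin Z\qquad\text{for }0<|\mathbf x|\leqslant\rho,\quad\theta\in[0,1].$$

Choose a Milnor ball $B':=B_{\epsilon'}$ for $g$, with $\epsilon'<\min\{\epsilon,\rho/2\}$. Choose a corresponding Milnor disk $\mathbb D_{\eta'}$, with $\eta'<\eta$ and $2(\eta')^2<(\epsilon')^{2e}$. Now fix $t$ with $0<|t|\ll\eta'$. None of these choices depends on $\Delta$ or $\mathfrak K$.

For a generic and sufficiently small linear form $\ell(z)$, put
$$\varphi_\theta:=f_t+\theta(h+\ell).$$
Then $\varphi_1$ is a Morsification of $g$ on $B'$. It has $\mu(g)$ non-degenerate critical points, with distinct critical values in the interior of $\mathbb D_{\eta'}$. Since $\ell$ is small and $B'\times[0,1]$ is compact, we also have
$$(t,z,\varphi_\theta(z),d\varphi_\theta(z))\notin Z\qquad\text{for }z\in B',\quad\theta\in[0,1].\tag{5}$$

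**Step 3: passing from $f_t$ to $\varphi_1$.** Moving $\Delta$ through admissible disks changes neither $\mu_\Delta$ nor the isomorphism type of $(\mathcal H_{(t,v_0)},P_\Delta,T)$. After a radial isotopy, we may assume that $|v_0|=\eta'$. After pushing $\partial\Delta$ away from the points of $C_t\cup\{0\}$, we may also assume that $\partial\Delta\subset A_t$. Then $\Delta$ lies in the annulus $\{|t|^M\leqslant|v|\leqslant\eta'\}$. The outer circle of this annulus lies in $A_t$.

For a subset $S$ of the annulus, put
$$Y_\theta(S):=\{z\in B':\ \varphi_\theta(z)\in S,\ \ |z|^{2e}\leqslant|t|^2+|\varphi_\theta(z)|^2\}.$$
This set lies in the interior of $B'$. By (5) and (a), the map $(\varphi_\theta,|z|^2)$ is a submersion at the points where the defining inequality is an equality. By (5) and (b), $\varphi_\theta$ has no critical points in $Y_\theta(\partial\Delta)$ or in $Y_\theta(\partial\mathbb D_{\eta'})$. Ehresmann's theorem therefore shows that

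- the spaces $Y_\theta(v)$ form a bundle over $[0,1]\times\partial\mathbb D_{\eta'}$;
- the pairs $(Y_\theta(\Delta),Y_\theta(v_0))$ form a bundle over $[0,1]$.

Moreover, no critical point of $\varphi_\theta$ lies on the boundary of $Y_\theta(\Delta)$. So there are finitely many critical points in $Y_\theta(\Delta)$, and their total Milnor number is independent of $\theta$.

By Lemma 1.1, the map $(f_t,|z|^2)$ is a proper submersion over
$$\{(v,r):\ v\in S,\ \ (|t|^2+|v|^2)^{1/e}\leqslant r\leqslant\epsilon^2\}.$$
Hence $X_t(S)$ is obtained from $Y_0(S)$ by adding a collar which contains no critical points.

Let $Q$ be the kernel of $\widetilde H_{n-1}(Y_1(v_0))\to\widetilde H_{n-1}(Y_1(\Delta))$. We have produced an isomorphism
$$\mathcal H_{(t,v_0)}\cong\widetilde H_{n-1}(Y_1(v_0))$$
which takes $P_\Delta$ to $Q$, and takes $T$ to the monodromy along $\partial\mathbb D_{\eta'}$. We have also shown that $\varphi_1$ has exactly $k:=\mu_\Delta$ critical points in $Y_1(\Delta)$.

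**Step 4: a distinguished basis.** Join $v_0$ to the corresponding $k$ critical values by a distinguished system of paths in $\Delta$, avoiding the remaining critical values of $\varphi_1|_{B'}$. Up to homotopy, $Y_1(\Delta)$ is obtained from $Y_1(v_0)$ by attaching the $k$ thimbles over these paths. So $Q$ is spanned by their vanishing cycles.

Cutting $\mathbb D_{\eta'}$ along the paths leaves a disk. They can therefore be taken as the first $k$ paths of a distinguished system for $\varphi_1|_{B'}$. Let $\nu_1,\dots,\nu_{\mu(g)}$ be the resulting basis.

The inclusions $Y_1(v)\subseteq B'\cap\varphi_1^{-1}(v)$ induce a map
$$\iota:\widetilde H_{n-1}(Y_1(v_0))\to\widetilde H_{n-1}(F_g).$$
They are compatible with transport along the paths and along $\partial\mathbb D_{\eta'}$. Thus $\iota$ commutes with the monodromies, and sends our $k$ generators of $Q$ to $\pm\nu_1,\dots,\pm\nu_k$. In particular, $\dim Q=k$.

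If $Q$ were invariant under the monodromy, then the span of $\nu_1,\dots,\nu_k$ would be invariant too. By (4), we have $0<k\leqslant\gamma<\mu(g)$, so this contradicts Lemma 1.3. ∎

We apply the proposition to two disks. The first contains all of $C_t$. The second contains one outermost cluster of $C_t$, and plays the role of a disk in the carrousel of [Lê2] and [T1].

**Theorem 2.3.** *Suppose that $s\geqslant1$ and $\Gamma\neq\emptyset$. Write the smallest polar quotient in lowest terms as $a/a'$, and let $q$ be the least prime factor of $a$. Then:*

i) *For every field $\mathfrak K$, we have $b_n(f;\mathfrak K)<\lambda^0$.*

ii) *With rational coefficients, the Milnor monodromy on $\operatorname{im}\partial$ has two complex eigenvalues $\alpha\neq\beta$ such that $\alpha^a=\beta^a$.*

iii) *We have*
$$\operatorname{rank}H_n(F_f;\mathbb Z)\ \leqslant\ \tau-\max\{\gamma+1,\ q-1\}.$$

*The polar curve may be reducible or non-reduced.*

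*Proof.* i) Take an admissible disk $\Delta$ which contains $C_t$. By Proposition 2.2, $P_\Delta$ has dimension $\gamma$ and is not $T$-invariant. By (2), it lies in $\mathcal V_{(t,v_0)}$, which is $T$-invariant. Hence $\operatorname{rank}\mathcal V\geqslant\gamma+1$. Now use (1).

ii) Let $R(u,v)$ be a Weierstrass polynomial in $v$, of degree $d$, which defines $C$. For small $\omega\neq0$, consider the monic polynomial
$$R_\omega(w):=\omega^{-ad}R(\omega^{a'},\omega^aw).$$
Along a component of $\Gamma$ with polar quotient $r$, the ratio $|f|/|u|^r$ has a finite non-zero limit at $\mathbf 0$. Since $a/a'$ is the smallest polar quotient, the roots of $R_\omega$ stay bounded as $\omega\to0$, and they do not all tend to $0$. Thus $R_\omega$ extends holomorphically to $\omega=0$, and $R_0$ has a non-zero root. Let $w_0$ be a root of $R_0$ of largest modulus.

Choose a thin, smoothly bounded convex disk $\Delta'$ with $w_0$ in its interior and with $2w_0$ as its only point of largest modulus. We take it to contain neither $0$ nor any other root of $R_0$. Fix a small $r_0>0$. By continuity of the roots, whenever $|\omega|=r_0$, the disk $\omega^a\Delta'$ is admissible for $t=\omega^{a'}$ and meets $C_t$.

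By Lemma 1.1 and Ehresmann's theorem, the spaces $X_{\omega^{a'}}(\omega^a\Delta')$ form a bundle over the circle $|\omega|=r_0$. The subspaces $P_{\omega^a\Delta'}$ therefore form a local subsystem of $\mathcal H$ along the loop
$$\omega\longmapsto(\omega^{a'},\,2w_0\omega^a).$$
This loop lies in the solid torus
$$\{|t|\leqslant r_0^{a'},\ \ |v|=2|w_0|r_0^a\}$$
and winds $a$ times around it. The solid torus misses $C$, because all roots of $R_\omega$ have modulus less than $2|w_0|$ for $|\omega|\leqslant r_0$. So the monodromy along the loop is $T^a$. The solid torus also identifies the action of $T$ on $\mathcal V$ with the Milnor monodromy on $\operatorname{im}\partial$.

By (2) and Proposition 2.2, $\operatorname{im}\partial$ therefore has a subspace which is invariant under $T^a$ but not under $T$. Suppose that $x\mapsto x^a$ were injective on the eigenvalues of $T$ on $\operatorname{im}\partial$. As these eigenvalues are non-zero, the map would be biholomorphic on a neighborhood of them. Then $T$ would be a polynomial in $T^a$ on $\operatorname{im}\partial\otimes\mathbb C$, a contradiction.

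iii) By the Monodromy Theorem (see [Lê2]), $\alpha$ and $\beta$ are roots of unity. Let $q'$ be a prime which divides the order of $\alpha/\beta$. Then $q'$ divides $a$, and it divides the order of $\alpha$ or of $\beta$. That eigenvalue has degree at least $q'-1$ over $\mathbb Q$. Hence $\operatorname{rank}\mathcal V\geqslant q'-1\geqslant q-1$. Combine this with (1) and part i). ∎

Now suppose that the whole coordinate system is prepolar. This means that each $z_k$ is prepolar for $f^{(k)}:=f|_{V(z_0,\dots,z_{k-1})}$, and it holds for generic coordinates. The Lê numbers $\lambda^0,\dots,\lambda^s$ of $f$ are then defined, and $b_{n-k}(f;\mathfrak K)\leqslant\lambda^k$ [M1, Theorems 1.28 and 3.3]. By [M1, Proposition 1.21], they satisfy
$$\lambda^0(f^{(k)})=\gamma(f^{(k-1)})+\lambda^k\qquad(1\leqslant k\leqslant s).\tag{6}$$

**Corollary 2.4.** *Let $j$ be the least index with $\lambda^j\neq0$, and suppose that $j<s$. Then, for every field $\mathfrak K$,*
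$$b_{n-k}(f;\mathfrak K)\leqslant\begin{cases}\lambda^k-1&\text{if }k=j\text{ or }k=s,\\ \lambda^k-2&\text{if }j<k<s.\end{cases}$$

The case $k=s$ is the theorem of [LM].

*Proof.* Put $d_k:=\lambda^0(f^{(k)})-b_{n-k}(f^{(k)};\mathfrak K)\geqslant0$ and $d_{-1}:=0$. For $k\geqslant1$, Theorem 1.2 identifies $\widetilde H_{n-k}(F_f)$ with the cokernel of the map $\partial$ of $f^{(k-1)}$. By (1), that map has rank $\gamma(f^{(k-1)})+d_{k-1}$. Using (6), we find
$$b_{n-k}(f;\mathfrak K)=\lambda^k-d_k-d_{k-1}.$$
This also holds for $k=0$.

Let $j\leqslant k<s$. Then $f^{(k)}$ has a non-isolated critical point. By (6) and induction on $k$, its polar curve is non-empty. Theorem 2.3 gives $d_k\geqslant1$, and the corollary follows. ∎

## §3. The Prime Case

Suppose that $\Gamma$ is irreducible and that $\gcd(\gamma,\tau)=1$. The multiplicity of the cycle $\Gamma$ divides both $\gamma$ and $\tau$, so $\Gamma$ is reduced. For small $t\neq0$, the critical points of $f_t$ on $\Gamma$ are therefore non-degenerate. We may thus define
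$$\operatorname{Hess}:=\det\left(\frac{\partial^2f}{\partial z_i\partial z_j}\right)_{1\leqslant i,j\leqslant n},\qquad\kappa:=(\Gamma\cdot V(\operatorname{Hess}))_{\mathbf 0},\qquad\sigma:=(-1)^{n\tau+\kappa}.$$

In this situation, Lê's carrousel shows that the relative monodromy is a signed cyclic permutation [M2, Theorem 1.6]. We determine the sign.

**Proposition 3.1.** *If $\Gamma$ is irreducible and $\gcd(\gamma,\tau)=1$, then*
$$H_n(F_f,F_{f_0};\mathbb Z)\cong\mathbb Z[T]/(T^\tau-\sigma),$$
*where $T$ acts as the Milnor monodromy.*

*Proof.* Parameterize $\Gamma$ by $\mathbf x(\omega)=(u(\omega),z(\omega))$, so that $f(\mathbf x(\omega))=\omega^\tau$. Then $u(\omega)$ has order $\gamma$. Differentiating the equation for $f$ shows that $u\,\partial f/\partial u$ has order $\tau$ along $\Gamma$.

The critical points of $u$ on $F(\omega^\tau)$ are the points $\mathbf x(\zeta\omega)$ with $\zeta^\tau=1$. Near $\mathbf x(\omega)$, the functions $w_i:=z_i-z_i(\omega)$ are coordinates on $F(\omega^\tau)$, and
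$$1-\frac{u}{u(\omega)}=\frac1{2u\,\partial f/\partial u}\sum_{i,j}\frac{\partial^2f}{\partial z_i\partial z_j}\,w_iw_j+O(|w|^3),\tag{7}$$
where the coefficients are evaluated at $\mathbf x(\omega)$. In particular, the critical points are non-degenerate.

Since $\gcd(\gamma,\tau)=1$, the critical values $u(\zeta\omega)$ have distinct arguments for small $\omega$. The thimbles over the segments $[0,u(\zeta\omega)]$ therefore form a basis of $H_n(F(\omega^\tau),F(\omega^\tau)\cap V(u))$. They vary continuously with $\omega$. Up to orientation, the monodromy sends the thimble at $\mathbf x(\omega)$ to the thimble at $\mathbf x(e^{2\pi i/\tau}\omega)$. It remains to follow an orientation as $\omega$ goes once around $0$.

Choose Morse coordinates $y_1,\dots,y_n$ in which the function (7) is $\sum y_i^2$. Near its center, the thimble is the real ball, and the coordinates orient it. Two choices of coordinates differ by a germ which preserves $\sum y_i^2$. Rescaling joins this germ to its linear part in $O(n,\mathbb C)$. The two orientations agree exactly when that linear part has determinant $1$.

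An orientation thus corresponds to a choice of the number $J:=\det(\partial y_i/\partial w_j)$ at $w=0$. By (7),
$$J^2=\frac{\operatorname{Hess}}{(2u\,\partial f/\partial u)^n}.$$
The right side has order $\kappa-n\tau$ in $\omega$. One turn of $\omega$ therefore multiplies $J$, and hence the oriented thimble, by $\sigma$. ∎

Following [M2], we call $\Gamma$ *prime of order $p$* if it is irreducible and $\tau=p$ is a prime number. Since $0<\gamma<\tau$, Proposition 3.1 then applies. A germ has *type $A_k$* if it equals $x_0^{k+1}+x_1^2+\dots+x_n^2$ in suitable coordinates.

**Theorem 3.2.** *If $\Gamma$ is prime of order $p$, then exactly one of the following holds.*

*Case A: $s=0$, and $f$ has type $A_1$ or $A_{p-1}$.*

*Case B: $s\geqslant1$ and $H_n(F_f;\mathbb Z)=0$.*

*Case C: $s\geqslant1$, $p$ is odd, $H_n(F_f;\mathbb Z)\cong\mathbb Z$, and the monodromy acts on this group as $(-1)^{n+\kappa}$.*

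*In particular, if $H_n(F_f;\mathbb Z)$ has rank greater than $1$, then $f$ has type $A_{p-1}$.*

*Proof.* By Theorem 1.2 and Proposition 3.1, the characteristic polynomial of the monodromy on $H_n(F_f;\mathbb Z)$ divides $T^p-\sigma$. For odd $p$, the latter is the product of $T-\sigma$ and an irreducible polynomial of degree $p-1$.

Suppose that $s=0$. Then $\mu(f)=\lambda^0=p-\gamma$ lies between $1$ and $p-1$, so it equals $1$ or $p-1$. If $\mu(f)=1$, then $f$ has type $A_1$. If $\mu(f)=p-1$, then $\mu(f_0)=\gamma=1$, so the Hessian matrix of $f$ at $\mathbf 0$ has corank at most $1$. By the splitting lemma, $f$ has type $A_{p-1}$.

Suppose that $s\geqslant1$. The only polar quotient is $p/\gamma$, so $q=p$. By Theorem 2.3, the free Abelian group $H_n(F_f;\mathbb Z)$ has rank at most $p-\max\{2,p-1\}$. This is $0$ if $p=2$, and is $1$ otherwise. When the rank is $1$, the monodromy is the unique rational root of $T^p-\sigma$, namely $\sigma=(-1)^{n+\kappa}$. ∎

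We can also say something about torsion. Let $\mathbb L:=\Sigma f\cap(\{t\}\times B_\epsilon)$, for small $t\neq0$, be the complex link of $\Sigma f$ with respect to $u$. We use Massey's $0$-th Lê module [M3]. It is a free Abelian group of rank $\lambda^0$ on which the Milnor monodromy acts, and it maps equivariantly onto $H^n(F_f;\mathbb Z)$. The eigenvalues of this action are roots of unity, and the trace is $\pm(1-\chi(\mathbb L))$.

**Proposition 3.3.** *Let $\Gamma$ be prime of odd order $p$, and suppose that $\gamma>1$ or $\chi(\mathbb L)\notin\{0,2\}$. Then $b_n(f;\mathfrak K)\leqslant1$ for every field $\mathfrak K$ of characteristic different from $p$.*

*Proof.* Put $S:=\sigma T$. By Theorem 1.2 and the dual of Proposition 3.1, $H^n(F_f;\mathfrak K)=H^n(F_f;\mathbb Z)\otimes\mathfrak K$ is a quotient of $\mathfrak K[S]/(S^p-1)$. It is also annihilated by the characteristic polynomial $c(S)$ of $S$ on the Lê module. This polynomial has degree $p-\gamma$ and is a product of cyclotomic polynomials $\Phi_k$.

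Suppose that $p$ divides one of these indices $k$. Comparing degrees, we find that $\gamma=1$ and that $c$ is $\Phi_p$ or $\Phi_{2p}$. The trace is then $\pm1$, so $\chi(\mathbb L)\in\{0,2\}$, contrary to the hypothesis.

Hence $c$ divides a power of $S^m-1$, for some $m$ prime to $p$. As $S^p-1$ is separable over $\mathfrak K$, its greatest common divisor with $c$ divides $S-1$. So $H^n(F_f;\mathfrak K)$ is a quotient of $\mathfrak K$. ∎

## §4. Sharp Examples

*Example 4.1.* We show that the bound in Theorem 2.3 iii) is attained for every $\tau\geqslant2$, with $\Gamma$ irreducible.

For $\tau=2k$ and any $1\leqslant s\leqslant n$, take
$$f=(u^k+z_1^2+\dots+z_s^2)^2+z_{s+1}^2+\dots+z_n^2.$$
The coordinate $u$ is prepolar, $\Sigma f$ has dimension $s$, and $\Gamma$ is the $u$-axis. So $\gamma=1$, $\tau=2k$ and $q=2$. The Milnor fiber of the first summand consists of two copies of a bouquet of $k-1$ spheres of dimension $s$. Each additional square suspends it. Hence $b_n=2k-2=\tau-2=\lambda^0-1$. This also shows that part i) is sharp in every dimension of the critical locus.

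For odd $\tau$, let $q$ be its least prime factor and write $\tau=qk$. Take $n=1$ and
$$f=z^{q-1}(z-u^k).$$
Then $\Gamma=V(qz-(q-1)u^k)$, so $\gamma=1$ and $(\Gamma\cdot V(f))_{\mathbf 0}=qk$. The fiber $F_{f_0}$ consists of $q$ points, and $F_f$ is connected because $f$ has a factor of multiplicity one. By Theorem 1.2, $b_1=\tau-(q-1)$.

Finally, take $f=(z_0^2+\dots+z_n^2)^2$. By (6), its Lê numbers are $\lambda^0=3$ and $\lambda^1=\dots=\lambda^n=2$. Its Milnor fiber has the homotopy type of two disjoint $n$-spheres. So all of the inequalities in Corollary 2.4 are equalities at once.

*Example 4.2.* Every possibility in Theorem 3.2 occurs for every prime which the theorem allows.

The germs $uz+z^p$ and $u^p+z^2$ give the two types in Case A. Example 4.1 gives Case B for $p=2$. For odd $p$, consider
$$g_1=z^{p-2}(x^2+yz),\qquad g_2=xyz^{p-2},$$
with a generic linear form as $u$. For $p=3$, the germ $g_1$ is Siersma's example, reported in [M2]. The gradients are proportional to
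$$\big(2xz,\ z^2,\ (p-2)x^2+(p-1)yz\big)\qquad\text{and}\qquad\big(1/x,\ 1/y,\ (p-2)/z\big).$$
Both define birational maps of $\mathbb P^2$, so each polar curve is a single reduced line. In both cases, $\gamma=1$, $\tau=p$ and $\kappa=2(p-2)$.

Solving $g_i=1$ for $y$, we find that $F_{g_1}\cong\mathbb C\times\mathbb C^*$ and $F_{g_2}\cong(\mathbb C^*)^2$. Thus $g_1$ is in Case B, and $g_2$ is in Case C with monodromy $+1$. Adding the square of a new variable to $g_2$ gives monodromy $-1$.

Note that $g_1$ and $g_2$ have the same $n$, $\gamma$, $\tau$ and $\kappa$. No condition on these numbers can separate Cases B and C.

*Example 4.3.* The bound $b_n\leqslant1$ can fail in characteristic $p$. Let
$$f=x^2y+y^2z+z^3x+uxyz.$$
This polynomial has degree $13$ when $(u,x,y,z)$ have weights $(1,4,5,3)$. Call its four monomials $m_1,\dots,m_4$, in the order written. Where the partial derivatives with respect to $x$, $y$ and $z$ vanish, we have
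$$2m_1+m_3+m_4=m_1+2m_2+m_4=m_2+3m_3+m_4=0.\tag{8}$$
One checks directly that, if these three derivatives vanish and $xyz=0$, then $x=y=z=0$. Since $\partial f/\partial u=xyz$, the critical locus is the $u$-axis. When $u=0$, the equations (8) force all $m_i$ to vanish. So $f_0$ has an isolated critical point, and $u$ is prepolar.

On $f=1$, the equations (8) give $(m_1,m_2,m_3,m_4)=(-5,-4,-3,13)$. The four monomials define an unramified $13$-fold covering of $(\mathbb C^*)^4$. Hence there are $13$ simple solutions, and the $13$-th roots of unity permute them transitively through the weighted action. Thus $\Gamma$ is the reduced closure of one $\mathbb C^*$-orbit, and it is prime of order $13$.

We compute the top cohomology of $F_f\cong f^{-1}(1)$. Solving for $u$ identifies the open subset $U$ where $xyz\neq0$ with $(\mathbb C^*)^3$. Its complement $E$ is the disjoint union of the three smooth divisors
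$$\{x=0,\ y^2z=1\},\qquad\{y=0,\ z^3x=1\},\qquad\{z=0,\ x^2y=1\}.$$
Each is isomorphic to $\mathbb C^*\times\mathbb C$, and $x$, $y$, $z$ are their respective local equations in $F_f$. The integral Gysin sequence reads
$$H^2(U)\xrightarrow{\ \operatorname{res}\ }H^1(E)\to H^3(F_f)\to H^3(U)\to0.$$

Let $[x]$, $[y]$, $[z]$ be the integral classes of $dx/(2\pi ix)$, $dy/(2\pi iy)$, $dz/(2\pi iz)$. We use $[y]$, $[z]$, $[x]$, respectively, as generators of $H^1$ on the three components of $E$. The residues of $[x][y]$, $[y][z]$, $[z][x]$ are then the rows of
$$\begin{pmatrix}1&3&0\\0&1&2\\2&0&1\end{pmatrix}.$$
This matrix has determinant $13$. Therefore
$$H^3(F_f;\mathbb Z)\cong\mathbb Z\oplus\mathbb Z/13\mathbb Z,\qquad b_3(f;\mathbb Z/13\mathbb Z)=2.$$

Thus Theorem 2.3 iii) does not extend to all fields. Since $\chi(\mathbb L)=1$, the restriction on the characteristic in Proposition 3.3 is necessary as well.

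At the end of [M5], Massey leaves open whether the cohomology of the Milnor fiber can have torsion when $\Sigma f$ is a smooth curve. This example shows that it can.

## §5. Concluding Remarks

For prime polar curves, Theorem 3.2 and Example 4.2 determine exactly which groups $H_n(F_f;\mathbb Z)$ and which monodromy actions occur. The proof of Theorem 2.3 explains the role of primality: the lower bound $q-1$ on the rank of the attaching map depends only on the smallest polar quotient.

Two questions remain. First, the bound in Theorem 2.3 is attained for each $\tau$, but we do not claim that it is attained for each pair $(\gamma,\tau)$. Second, we have not classified the torsion in $H^n(F_f;\mathbb Z)$. In particular, we do not know whether the conclusion of Proposition 3.3 holds for non-isolated singularities with $\gamma=1$ and $\chi(\mathbb L)\in\{0,2\}$.
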